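# The Even-Path Problem in Directed Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EvenPath problem asks for a simple path of even length between two given vertices of a directed graph. It is NP-complete in general. Polynomial-time algorithms were known for planar graphs and, more generally, for graphs that exclude a single-crossing minor. We give a polynomial-time algorithm for $H$-minor-free graphs whenever $H$ is a shallow vortex minor. This covers $K_7$-minor-free graphs and all graphs that have bounded genus after boundedly many vertices are deleted. For every other fixed $H$ we give an algorithm with running time $n^{O(\log n)}$.

Both algorithms solve a more general problem, that of finding $k$ disjoint paths with prescribed labels in a fixed finite abelian group. The main new ingredients are a rerouting theorem for directed paths that visit a vortex many times, and a dynamic program whose separators may be crossed by the solution unboundedly often.

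## 1 Introduction

Given a directed graph and two vertices $s,t$, the EvenPath problem asks whether some simple directed $s$–$t$ path has even length. LaPaugh and Papadimitriou [11] showed that it is NP-complete, although its undirected version is solvable in linear time. Nedev [14] gave a polynomial-time algorithm for planar digraphs. Chauhan, Datta, Gupta and Sharma [1] extended this to $H$-minor-free digraphs, where $H$ is any graph that can be drawn with one crossing. We know of no later extension. They left open the case of bounded crossing number, and the problem of two disjoint paths of prescribed total parity in planar digraphs.

EvenPath is closely tied to the disjoint paths problem. In digraphs that problem is NP-complete for two paths [7]. Schrijver solved it in polynomial time for any fixed number of paths in the plane [17] and on fixed orientable surfaces [18]. The planar case is fixed-parameter tractable [3]. Parities and group labels have been handled in undirected graphs [9, 10].

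The structure theorem of Robertson and Seymour [15] builds $H$-minor-free graphs from surfaces, apices and vortices. Thilikos and Wiederrecht [19] determined when vortices are unnecessary. Take $r$ concentric cycles of length $4r$ joined by radial paths, divide the innermost cycle into blocks of four consecutive vertices, and add the two crossing diagonals to each block. A minor of such a graph is a *shallow vortex minor*. Vortices can be avoided exactly when $H$ is one. Single-crossing graphs and $K_7$ are shallow vortex minors, while $K_8$ is not. Counting perfect matchings becomes #P-hard beyond this boundary [2, 19].

### 1.1 Our Contributions

Fix an integer $k$ and a finite abelian group $\Gamma$. An instance of LabelledLinkage consists of a digraph with arc labels in $\Gamma$, distinct terminals $s_1,t_1,\dots,s_k,t_k$, and elements $\gamma_1,\dots,\gamma_k\in\Gamma$. The task is to find vertex-disjoint paths $P_i$ from $s_i$ to $t_i$ such that the labels on $P_i$ sum to $\gamma_i$. EvenPath is a special case with $k=1$ and $\Gamma=\mathbb Z_2$.

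**Theorem 1.** *For every fixed shallow vortex minor $H$, LabelledLinkage can be solved in polynomial time on $H$-minor-free digraphs.*

**Theorem 2.** *For every fixed graph $H$, LabelledLinkage can be solved in time $n^{O(\log n)}$ on $H$-minor-free digraphs.*

Theorem 1 contains the main theorem of [1] and answers both questions above. It also gives paths of any prescribed length modulo a fixed integer. By Theorem 2, EvenPath is not NP-hard on any proper minor-closed class unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. To our knowledge, Theorem 2 is new even without labels.

We do not obtain a polynomial bound for every $H$, and that question remains open. The logarithm enters only through Lemma 17.

Several ideas come from earlier work:

- The enumeration of switches is Nedev's [14].
- The small networks of Section 3.1 adapt the parity-mimicking networks of [1].
- The colourings of Section 3.4 are a form of Schrijver's cohomology method [17].
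- Paths of alternating direction are used for rerouting in [3], and our rerouting theorem is a restricted directed relative of the unique linkage theorem [16].
- Our separators combine the tree–cotree argument for graphs of small radius [6] with an idea from Voronoi separators [12].

## 2 Preliminaries

Paths are simple and directed. Parallel arcs are allowed, and $n$ counts vertices and arcs. Minors and tree decompositions refer to the underlying graph. Hidden constants depend on $H$, $k$ and $\Gamma$. To *guess* means to try all possibilities. We use the fact that any $|A|$ elements of a finite abelian group $A$ include a nonempty subfamily with sum zero.

A graph is *$c$-near-embedded* if, after at most $c$ *apices* are deleted, it is the union of a *drawn part* and at most $c$ disjoint *vortices* as follows.

- The drawn part is drawn without crossings in a compact surface of Euler genus at most $c$, with one boundary circle per vortex.
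- Its vertices on the boundary, the *society vertices*, are the only ones it shares with the vortices.
- Each vortex has a path decomposition with bags of size at most $c$, attached in order to points of its circle. Each society vertex lies in the bag at its own position.

**Theorem 3** ([4, 8, 15]; [19, Corollary 45] with [13]). *For every $H$ there is a $c$ such that, given an $H$-minor-free graph, one can compute in polynomial time a tree decomposition of adhesion at most $c$ and $c$-near-embeddings of its torsos. If $H$ is a shallow vortex minor, no vortices are needed.*

We need the following refinement. Such statements are known [5], and Appendix A.1 derives ours from Theorem 3.

**Lemma 4.** *After increasing $c$, we can compute a rooted tree decomposition in which each bag induces a subgraph of a $c$-near-embedded graph with two properties. Its apices include the adhesion set to the parent. The adhesion set to each child, minus the apices, lies in a vortex bag or is a vertex, an edge or a facial triangle of the drawn part. No vortices are introduced if there were none.*

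**Framed instances.** Fix a connected compact surface $\Sigma$ with nonempty boundary, integers $k,d$, and a finite abelian group $A$. A *framed instance* consists of a digraph $G$ with $k$ terminal pairs, weights $w_1,\dots,w_k:E(G)\to A$, and a target set $T\subseteq A$, subject to three conditions.

- $G$ is the union of a digraph $G_0$, drawn in $\Sigma$ without crossings, and a set of *outer arcs*.
- Terminals and ends of outer arcs lie on $\partial\Sigma$. Each vertex on $\partial\Sigma$ meets at most one arc of $G_0$.
- Each outer arc *lies over* a specified interval of $\partial\Sigma$ joining its ends. No family of disjoint paths has more than $d$ arcs over one point.

A *linkage* $P$ consists of disjoint $s_i$–$t_i$ paths $P_i$. It is a *solution* if $\sum_i w_i(P_i)\in T$. Its maximal nontrivial subpaths in $G_0$ are its *chords*.

**Theorem 5.** *Framed instances can be solved in time $n^{O(\log n)}$, and in polynomial time if there are no outer arcs.*

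**Faces and walks.** Choose $O(1)$ disjoint curves that cut $\Sigma$ into a disc, avoid the vertices, and cross each arc $O(1)$ times. Subdivide the arcs at the crossings. Add *auxiliary* vertices and edges, which paths may not use, so that $\partial\Sigma$ and the curves consist of auxiliary edges, all faces are discs, and boundary vertices have degree at most three. Call the resulting map $M$. A face *touches* a subgraph if it is incident with one of its vertices.

The universal cover $\widetilde\Sigma$ is a planar surface made of copies of the disc, called *tiles*. We orient it, and call its deck transformations *translations*. A lifted chord separates $\widetilde\Sigma$ into two sides.

A *dual walk* moves from face to face across edges. It is *one-way* if its lift crosses arcs only from left to right, or only from right to left. Auxiliary edges may be crossed freely. A *turn* is a dual walk that goes around a single vertex. A *step* is a one-way walk or a turn.

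**Lemma 6.** *Given a vertex or face $x$ of $\widetilde\Sigma$, one can compute in polynomial time a connected union $\Omega(x)$ of $n^{O(1)}$ tiles that contains every path or dual path from $x$ whose projection is simple.*

The proof is in Appendix A.2. We call $\Omega(x)$ the *window* of $x$.

## 3 Overview and Technical Ingredients

The algorithm has two phases. The first processes the tree decomposition from the leaves upwards and reduces each node to framed instances. It uses the networks of Section 3.1.

The second phase solves a framed instance. We first remove every local change of a solution that could spoil its weight (Section 3.2). We may then move the solution into a convenient position. All but boundedly many chords can be kept close to $\partial\Sigma$ (Section 3.3). The others can be kept as close as possible to chords computed in advance (Section 3.4). In this position the solution has a recursive decomposition along curves from a small family, and dynamic programming finds a solution.

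### 3.1 Label-Mimicking Networks

Let $L$ be a labelled digraph with three terminals $1,2,3$. A *transit* is a path between two terminals. A transit from $i$ to $j$ has *type* $ihj$ if it visits the third terminal $h$, and type $ij$ otherwise. Let $D$ be the set of types $ij$ that occur. For each of them fix one transit, with label $\alpha_{ij}$. Call a transit *regular* if

- it has type $ij$ and label $\alpha_{ij}$, or
- it has type $ihj$ and label $\alpha_{ih}+\alpha_{hj}$, where $ih,hj\in D$ and $ij\notin D$.

In the second case the two fixed transits meet only in $h$, since otherwise their union would contain a transit of type $ij$. So all these types and labels occur in $L$. Every transit can be replaced by a regular one with the same ends and no additional terminal.

**Lemma 7.** *There is a digraph with at most nine vertices, drawn in a disc with $1,2,3$ on its boundary, whose transits have exactly the regular types and labels.*

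*Proof.* If no triple has $ih,hj,ij\in D$, take one arc for each pair in $D$. Otherwise assume $12,23,13\in D$. The equations $a_i+b_j=\alpha_{ij}$ for $i\ne j$ form a 6-cycle on their unknowns, so any proper subset of them is solvable. Below, an arc from terminal $i$ to a new vertex has label $a_i$, and an arc from a new vertex to terminal $j$ has label $b_j$. Other arcs have label zero unless stated.

If $|D|\le4$, take a new vertex $x$ and arcs $1x,2x,x2,x3$. Add $x1$ if $21\in D$. Add $3x$ if $32\in D$. Add an arc from $3$ to $1$ with label $\alpha_{31}$ if $31\in D$.

If $|D|=5$, rename the terminals so that $21$ is missing. Take arcs $1x,x1,3x,xy,2y,y2,y3$. The only transit through all three terminals has type $231$.

If $|D|=6$, take a directed cycle $x_1y_1x_2y_2x_3y_3$ and arcs $ix_i$, $y_ii$. Give $y_3x_1$ the label $z$. No transit visits all three terminals. The transit of type $ij$ has label $a_i+b_j$, plus $z$ if $j<i$. Put $a_1=0$. The six equations then determine $b_2,b_3,a_2,b_1+z,a_3,z$ in turn. ∎

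### 3.2 Switches

A *switch* of a linkage $P$ is a closed disc $D$ in the interior of $\Sigma$, bounded by two paths $I,Q$ of $G_0$ from a vertex $b$ to a vertex $e$, with $P\cap D=I$. Switching replaces $I$ by $Q$. An instance is *stable* if switching a solution always gives a solution.

**Lemma 8.** *Let $P,P'$ be linkages with the same outer arcs whose chords correspond in homotopic pairs $c,c'$. Suppose that the unions $\tilde c\cup\tilde c'$, over all pairs of lifts with common ends, are pairwise disjoint. Then switches turn $P$ into $P'$.*

*Proof.* Let $\tilde c$ and $\tilde c'$ first diverge at $b$. Follow $\tilde c'$ to its next vertex $e$ on $\tilde c$, which comes after $b$ on $\tilde c$. The two subpaths from $b$ to $e$ bound a disc $D$. The rest of $\tilde c$ and all the other unions avoid $\partial D$ and reach $\partial\widetilde\Sigma$, so they lie outside $D$. In particular $D$ is disjoint from its translates, and it projects to a switch. Switching lengthens the common initial part and preserves the hypothesis. ∎

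**Lemma 9.** *To prove Theorem 5, it suffices to give an algorithm with the stated running times that outputs only solutions, and finds one whenever the instance is stable and solvable.*

*Proof.* Suppose the instance is not stable. Among the switches that turn a solution into a non-solution, choose one whose disc $D$ is minimal.

Consider a path through the interior of $D$ from $x\in\partial D$ to $y\in\partial D$. Call it *forward* if $\partial D$ contains no path from $y$ to $x$. A forward path would split the switch into two successive switches with smaller discs. One of them would turn a solution into a non-solution. So there is no forward path.

It follows that $I$ is determined by $e$, its first arc, and the side of that arc on which $D$ lies. Suppose $I[b,x]$ is known. Scan the arcs at $x$, starting from the incoming arc and rotating into $D$. The next arc of $I$ is the first outgoing arc whose head reaches $e$ in $G_0-V(I[b,x])$, because an earlier one would begin a forward path. The same holds for $Q$. We can therefore list polynomially many candidates for $(D,I,Q)$ and the index $i$ of the path containing $I$.

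For a candidate put $\delta=w_i(Q)-w_i(I)$, and discard it if $T-\delta=T$. Otherwise delete everything in $D$ except $b$ and $e$, and cut a hole in $D$. Join $b$ to a new sink and a new source to $e$, with both new terminals on the hole. This splits the $i$-th path into two, both weighted by $w_i$. Solve this instance recursively with target
$$\bigl(T\cup(T-\delta)\bigr)-w_i(I).$$
Any solution extends to a solution of the original instance by inserting $I$ or $Q$. For the minimal switch the new instance has a solution, and the candidate is not discarded.

At each call we run the assumed algorithm and also try all candidates. The target grows at each level, so the recursion has depth at most $|A|$. ∎

### 3.3 Zones

**Lemma 10.** *A stable solvable instance has a solution $P$ and a family of disjoint closed discs, called zones, with the following properties.*

1. *Each zone is bounded by one or two chords of $P$ and as many intervals of $\partial\Sigma$.*
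2. *All but $O(1)$ chords lie in zones.*
3. *Every face of a zone that touches a chord is joined, inside that zone, to a face on $\partial\Sigma$ by $O(\log n)$ steps.*
4. *A one-way walk inside a zone crosses $O(1)$ arcs of $P$.*

*If there are no outer arcs, no zones are needed.*

The last sentence holds because there are then only $k$ chords. The rest is proved in Appendices A.3 and A.4. The idea is to take a solution with fewest chords. If many parallel chords were crossed by many paths of alternating direction, we could skip a repeating portion of the vortex. Hence a walk of few steps runs along any large family of parallel chords, and these walks lead to the boundary.

### 3.4 Colourings of the Universal Cover

Suppose we know the ends and homotopy classes of $O(1)$ disjoint chords. Their lifts are called *strands*, and so far only the ends of a strand are known. Choose one lift of each chord, and number its left side $0$ and its right side $1$. Number the sides of the other strands by translation.

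For distinct strands $\lambda,\mu$, both ends of $\mu$ lie on one side of $\lambda$, the side *facing* $\mu$. Let $\Omega_\lambda$ be the window of the first vertex of $\lambda$, chosen consistently under translation. A face that lies outside $\Omega_\lambda$, or has an edge on $\partial\widetilde\Sigma$, is on the same side of every path in $\Omega_\lambda$ joining the ends of $\lambda$. We call it *fixed* for $\lambda$.

A *colouring* is a translation-invariant assignment of a colour $F(\lambda,f)\in\{0,1\}$ to each strand and each face of $\widetilde\Sigma$, satisfying these conditions.

- **(C0)** A fixed face has the colour of its side.
- **(C1)** For each chosen lift, faces separated by an auxiliary edge have equal colours, and no arc has colour $1$ on its left and colour $0$ on its right.
- **(C2)** If $\lambda\ne\mu$ and $f,f'$ have a common vertex, then $f$ has the $\lambda$-colour facing $\mu$, or $f'$ has the $\mu$-colour facing $\lambda$. Here $f=f'$ is allowed.

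These are 2-SAT clauses. The literal $(\lambda,f,c)$ states that $F(\lambda,f)=c$. Implications from (C1) are *local*, and those from (C2) are *crossing*. Thus $(\mu,f',c')\Rightarrow(\lambda,f,c)$ is a crossing implication exactly when the faces share a vertex and side $c'$ of $\mu$ is strictly contained in side $c$ of $\lambda$.

Let $B_\lambda(F)$ be the set of arcs whose two faces have different $\lambda$-colours.

**Lemma 11.** *Disjoint chords with the given ends and classes define a colouring. Conversely, for any colouring the sets $B_\lambda(F)$ are vertex-disjoint, and each contains a path joining the ends of $\lambda$. Such paths project to disjoint chords. A colouring can be computed in polynomial time.*

*Proof.* For the first statement, colour each face by its side. For the converse, (C0) and (C1) make $B_\lambda(F)$ a finite unit flow between the ends of $\lambda$. A common vertex of two such flows would violate (C2).

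Up to translation there are polynomially many variables. If $\Omega_\lambda$ and $\Omega_\mu$ are disjoint, all faces touching either window have the other strand's facing colour, so (C2) is automatic. Up to translation, only polynomially many pairs of windows meet. ∎

Fix two colourings $F_0$ and $F$. Let $\Lambda$ be the set of literals that are true in $F$ and false in $F_0$.

**Lemma 12.**

(a) *The literals of $\Lambda$ at one face $f$ are linearly ordered by crossing implications. If $(\lambda,f,c)$ is the strongest, then in $F$ the face $f$ has the $\mu$-colour facing $\lambda$ for every $\mu\neq\lambda$.*

(b) *Let $\Theta\subseteq\Lambda$ be translation-invariant, with no implication from $\Lambda\setminus\Theta$ into $\Theta$. Reversing the literals of $\Theta$ gives a colouring $F'$. If there is no crossing implication within $\Theta$, the sets $B_\lambda(F)\cup B_\lambda(F')$ are pairwise vertex-disjoint.*

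*Proof.* (a) Two literals at $f$ name two sides. These are not disjoint, by (C2) for $F$. Their complements are not disjoint, by (C2) for $F_0$. So one contains the other.

Suppose $f$ has the $\mu$-colour not facing $\lambda$. By (C2), side $c$ of $\lambda$ faces $\mu$. Then this $\mu$-literal implies $(\lambda,f,c)$, so it is false in $F_0$. It is therefore a stronger member of $\Lambda$.

(b) A clause violated by $F'$ holds in both $F$ and $F_0$. So it involves one variable from $\Theta$ and one from $\Lambda\setminus\Theta$, and gives an implication of the excluded kind.

Suppose $B_\lambda(F)$ and $B_\mu(F')$ share a vertex. At that vertex, some face $f$ has the $\lambda$-colour not facing $\mu$ in $F$, and some face $f'$ has the $\mu$-colour not facing $\lambda$ in $F'$. By (C2), both variables were reversed. Their clause is a crossing implication within $\Theta$. ∎

## 4 Main Algorithm

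### 4.1 Phase I

We derive Theorems 1 and 2 from Theorem 5. It suffices to decide the problem, since the paths can then be found by deleting arcs while the answer stays positive.

Let $L$ be a labelled digraph with a bounded set $S$ of boundary vertices. A *request* is a list of ordered pairs from $S$ in which no vertex occurs twice as a first entry or twice as a second entry. The *table* of $(L,S)$ lists, for each request, the label vectors of the path systems that join these pairs and whose interiors avoid $S$ and each other.

Digraphs with the same table are interchangeable inside any larger digraph attached at $S$. There are finitely many tables. So once the table of $L$ is known, we can replace $L$ by a smallest digraph with that table, which has constant size.

Compute the decomposition of Lemma 4, and add the terminals to every bag as apices. Assign each arc to one bag containing its ends. We compute tables from the leaves upwards, using the adhesion set to the parent as boundary, and the terminals at the root.

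At a node, replace each child subtree by a digraph of constant size. Merge children that have the same adhesion set outside the apices, shrinking the result after each merge. Fix a request and a label vector. In the steps below, whenever we guess part of the solution, we remove that part and guess the ends and labels of the remaining subpaths. Their number stays bounded.

1. Guess the at most two solution arcs at each apex, and delete the apices.
2. If a child attached to the drawn part now has a terminal in its interior, guess the solution inside it and delete that interior.
3. Replace each child attached to at most two drawn vertices by parallel arcs with the attainable labels.
4. The solution uses each child attached to a facial triangle in at most one transit. Suppose there are $k'$ paths, and take a solution with fewest irregular transits. It has fewer than $|\Gamma|^{k'}$ of them. Otherwise, making a suitable nonempty subset regular would preserve the label vector. Guess these transits. Replace every other such child by the network of Lemma 7, drawn in its face.
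5. Insert each child attached to a vortex bag into the vortex, in a new copy of that bag.

The result becomes a framed instance as follows. Join the components of the surface by tubes. Move each society vertex into the interior, and give it a new in-neighbour and a new out-neighbour on the boundary, which take over its vortex arcs. Place every other vortex vertex on the boundary next to a bag containing it.

Each vortex arc lies over the interval between its ends, in the order of the bags. An arc over a given point has an end in a nearby bag, so disjoint paths have boundedly many arcs over that point. Finally, join each terminal in the interior to a new terminal on a new hole. Take $A$ to be a power of $\Gamma$, with one coordinate per path.

Each node produces polynomially many framed instances. If there are no vortices, they have no outer arcs. This proves Theorems 1 and 2, given Theorem 5.

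### 4.2 Phase II

By Lemma 9 we may assume that the instance is stable and solvable. Take a solution and zones from Lemma 10. Call the $O(1)$ chords outside the zones *long*.

The algorithm guesses their ends and homotopy classes. By Lemma 6 there are polynomially many choices. By Lemma 11 it then computes disjoint *base chords* with these ends and classes. Let $F_0$ be their colouring. The base chords ignore the zones, which the algorithm does not know.

Consider the colourings $F$ with the following two properties:

- $F$ agrees with the colouring of the long chords on all faces that touch a zone.
- The sets $B_\lambda(F)$ contain paths that give a solution when substituted for the long chords.

Choose such an $F$ with $\Lambda$ minimal, and let $P$ be the resulting solution. The sets $B_\lambda(F)$ avoid the zones. Lemmas 12(b) and 8, stability and minimality give:

> $(*)$ Every nonempty translation-invariant $\Theta\subseteq\Lambda$ has a literal at a face touching a zone, or is entered by an implication from $\Lambda\setminus\Theta$, or contains both ends of a crossing implication.

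Form $M^\circ$ from $M$ by replacing each interior vertex $v$ by a small ring with one node for each edge end. The inside of the ring is a new face, which we also call $v$. Thus $M^\circ$ has maximum degree three, and its dual walks can pass through vertices.

We will give each face of $M^\circ$ a *parent edge* on its boundary. Crossing parent edges repeatedly, we either leave $\Sigma$ or run into a *cycle*. Each cycle has a designated root. The *trail* of a face is this dual walk, up to $\partial\Sigma$ or the root.

**Lemma 13.** *Parent edges can be chosen with the following properties.*

1. *All cycles are noncontractible.*
2. *Every trail and cycle consists of $O(\log n)$ segments, or $O(1)$ if there are no zones. The segments come from a family that the algorithm can list in polynomial time.*
3. *At most one segment of each trail or cycle is designated tight. Every other segment crosses a single edge of $M^\circ$, or passes through no vertex and crosses $O(1)$ arcs of $P$.*
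4. *A tight segment crosses no arc of $P$, and each of its lifts meets each lifted chord at most once. Its vertices on $P$ are consecutive along it and lie on long chords. At all but the first and last of them, $P$ crosses the segment in a direction known to the algorithm.*

*Proof.* Give the $i$-th edge of $M$ cost $2^i$. Give costs to the local implications, up to translation, in the same way. This makes the cheapest paths below unique.

**Stage 1: the zones.** Each face on $\partial\Sigma$ takes a boundary edge as its parent edge. Call a face or vertex *reached* once it has a parent. Inside each zone, repeat the following round $O(\log n)$ times.

- Attach faces by cheapest one-way paths from the reached faces, first in one sense and then in the other.
- Attach the interior vertices touched by reached faces, and then the faces touching those vertices.

By Lemma 10(3), this reaches every face of the zone that touches a chord. Finally attach all faces outside the zones that touch a zone, through a vertex of that zone.

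A one-way walk in $\widetilde\Sigma$ between two faces of a lifted zone stays in it, since leaving and returning would cross a bounding chord in both senses. So each one-way segment used here is the cheapest one-way path between its ends in a window. Lemma 6 lets us list all such paths. By Lemma 10(4), each crosses $O(1)$ arcs of $P$.

**Stage 2: faces where $F$ differs from $F_0$.** Let $f$ be an unreached face outside the zones that carries a literal of $\Lambda$. Write $t(f)$ for its strongest literal. Call a literal of $\Lambda$ an *entry* if its face was reached in Stage 1, or if a literal of $\Lambda$ implies it by a crossing implication.

Some entry leads to $t(f)$ by local implications. Otherwise the literals of $\Lambda$ that lead locally to $t(f)$ would violate $(*)$, because Stage 1 faces separate $f$ from the zones. Take the cheapest such chain.

Suppose the chain has at least one implication. Each of its literals is the strongest at its face, since otherwise the next literal would be an entry. So its last implication comes from $t(f')$ for a neighbouring face $f'$. Let the corresponding edge be the parent edge of $f$. By Lemma 12(a), $f$ and $f'$ have the same colour for every strand.

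Otherwise $t(f)=(\lambda,f,c)$ is implied across a vertex $v$ by some $(\mu,f',c')\in\Lambda$. Take the first such $v$ in a fixed order, and then the first such $f'$ around $v$. Let $v$ be the parent of $f$, and $f'$ the parent of $v$. We check that this is consistent.

- By Lemma 12(a), $v$ lies on $B_\mu(F)$. So $v$ determines $\mu$.
- We have $(\mu,f',c')=t(f')$, since a stronger literal would put a second strand through $v$.
- The base strand $\mu$ avoids $v$, since otherwise $t(f)$ would hold in $F_0$. So all faces at $v$ have the same $\mu$-colour in $F_0$, and $v$ determines $c'$.

Hence the parent of $v$ does not depend on $f$.

Along local steps the cost of the chain decreases, so every cycle passes through a vertex. At each vertex, the side named by the literal is replaced by a strictly smaller one. A cycle therefore cannot lift to a closed walk, which proves (1). As its root choose a face whose parent is a vertex.

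A *tight segment* follows these parents from a face $f$ to a Stage 1 face or a root $f_0$. It is determined by $t(f)$ and $t(f_0)$. To see this, run the same rules with $\Lambda$ replaced by the literals implied by $t(f_0)$ and false in $F_0$, and with $t(f_0)$ in place of the Stage 1 entries. Every choice is now made from a subset of the original options, and that subset contains the original choice. So the same walk results, and the algorithm can list all tight segments.

A lifted tight segment crosses no arc of any $B_\lambda(F)$. Its vertices lie on the sets $B_\mu(F)$ of distinct strands, nested in the order of the vertices. If it meets the chords of two of these strands, it must cross each chord between them, and the literals specify the direction. This proves (4).

**Stage 3: the rest.** Attach all remaining faces of $M$ by cheapest dual paths from the reached faces that cross no base chord. This is possible because every region of $\Sigma$ minus the base chords meets $\partial\Sigma$. Each segment is the cheapest such path between its ends, so all of them can be listed.

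Two adjacent faces attached now are either both in a zone and away from its chords, or both coloured as in $F_0$. In the second case an arc of $P$ between them would belong to a base chord. So only the first edge of such a segment can belong to $P$.

Finally, attach each remaining vertex to an incident face. A trail passes through the stages in reverse order, which gives (2) and (3). ∎

A set $W$ of nodes of $M^\circ$ determines a set of arc ends: an end at an interior vertex is a node, and a boundary vertex brings all its arc ends. A vertex is *split* if it has arc ends both inside and outside $W$. A *passage* is an arc or vertex at which $P$ moves between $W$ and its complement.

The *signature* of $P$ on $W$ consists of the sequence of passages on each $P_i$, together with the set of split vertices through which $P$ runs inside $W$.

**Lemma 14.** *The nodes of $M^\circ$ can be recursively bipartitioned, down to single nodes, so that every set $W$ that occurs belongs, together with its signature, to a family $\mathcal S$ that the algorithm can list in time $n^{O(\log n)}$. Without zones the time is polynomial.*

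*Proof.* **The sets.** Cut $\Sigma$ along the cycles. Each resulting surface collapses, through the parent edges, onto a component of the graph of non-parent edges. The cycles are noncontractible, so by Euler's formula each surface has bounded genus and boundedly many boundary circles. Moreover, all but $O(1)$ of them are annuli or Möbius bands.

Consequently each component has $O(1)$ independent cycles. The components can also be ordered so that every initial union is bounded by $O(1)$ parent cycles. Split off the components in the reverse of this order. Inside a component, choose a rooted spanning tree and split off one child subtree at a time.

The edge cut $\delta(W)$ of each resulting set contains $O(1)$ non-parent edges. It is an even subgraph of the dual. Add to it, modulo two, these edges and the trails of their incident faces. What remains is an even set of parent edges, hence a union of cycles, and only $O(1)$ cycles can occur.

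Thus $\delta(W)$ consists of $O(1)$ subwalks of trails and cycles and $O(1)$ further edges. By Lemma 13 we can list all such cuts. Each determines $W$ up to complementation.

**The signatures.** The cut contains $O(1)$ edges of $\partial\Sigma$, so $O(1)$ outer arcs are passages. By Lemma 13, apart from $O(\log n)$ arcs and vertices, $P$ meets the cut only in $O(1)$ disjoint tight subwalks. It crosses each of these at all its vertices, in known directions. Guess the subwalks and the exceptional arcs and vertices. It remains to bound the number of possible orders of the passages.

Contract each tight subwalk to a point. The portions of the long chords between consecutive visits become the edges of a graph on $\Sigma$ with $O(1)$ vertices. No edge is a contractible loop, by Lemma 13(4). By Euler's formula, the edges fall into $O(1)$ families in which consecutive edges bound empty digons.

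Each family pairs a run of consecutive crossings on one side of a subwalk with another such run, in the same or the reverse order. So there are only $n^{O(1)}$ possible pairings. They determine the order of these crossings along each long chord. Guess where the long chords and the other passages occur on the paths.

This gives $n^{O(\log n)}$ signatures. Without zones, every occurrence of $O(\log n)$ above is $O(1)$. ∎

**The dynamic program.** A *partial solution* for $(W,\sigma)\in\mathcal S$ is a family of disjoint paths on the arc ends in $W$ that joins the passages and terminals as $\sigma$ prescribes. It may use no split vertex that $\sigma$ does not mention. Its weight counts each arc at its tail, using $w_i$ on the portions assigned to $P_i$.

For each $(W,\sigma)$ and each weight, store at most one partial solution. Single nodes are handled directly. For larger $W$, try all unions of two stored partial solutions whose sets partition $W$, and keep the valid ones.

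Partial solutions with the same signature are interchangeable. By induction along the bipartition of Lemma 14, for each of its sets we store a partial solution with the signature and weight of $P$. For the set of all nodes this is a solution. The time is polynomial in $|\mathcal S|$ and $n$. We check every output, so wrong guesses do no harm. With Lemma 9, this proves Theorem 5. ∎

## References

1. A. Chauhan, S. Datta, C. Gupta, V. R. Sharma. The even-path problem in directed single-crossing-minor-free graphs. MFCS 2024; arXiv:2407.00237.
2. R. Curticapean, M. Xia. Parameterizing the permanent: hardness for fixed excluded minors. SOSA 2022.
3. M. Cygan, D. Marx, M. Pilipczuk, M. Pilipczuk. The planar directed $k$-vertex-disjoint paths problem is fixed-parameter tractable. FOCS 2013.
4. E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. FOCS 2005.
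5. R. Diestel, K. Kawarabayashi, T. Müller, P. Wollan. On the excluded minor structure theorem for graphs of large tree-width. *J. Combin. Theory Ser. B*, 2012.
6. D. Eppstein. Diameter and treewidth in minor-closed graph families. *Algorithmica*, 2000.
7. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.*, 1980.
8. M. Grohe, K. Kawarabayashi, B. Reed. A simple algorithm for the graph minor decomposition. SODA 2013.
9. T. Huynh. The $k$-disjoint paths problem for group-labelled graphs. arXiv:2611.34307.
10. K. Kawarabayashi, B. Reed, P. Wollan. The graph minor algorithm with parity conditions. FOCS 2011.
11. A. S. LaPaugh, C. H. Papadimitriou. The even-path problem for graphs and digraphs. *Networks*, 1984.
12. D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. ESA 2015.
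13. B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.*, 1999.
14. Z. P. Nedev. Finding an even simple path in a directed planar graph. *SIAM J. Comput.*, 1999.
15. N. Robertson, P. D. Seymour. Graph minors XVI: excluding a non-planar graph. *J. Combin. Theory Ser. B*, 2003.
16. N. Robertson, P. D. Seymour. Graph minors XXI: graphs with unique linkages. *J. Combin. Theory Ser. B*, 2009.
17. A. Schrijver. Finding $k$ disjoint paths in a directed planar graph. *SIAM J. Comput.*, 1994.
18. A. Schrijver. Free partially commutative groups, cohomology, and paths and circuits in directed graphs on surfaces. arXiv:1211.3566.
19. D. M. Thilikos, S. Wiederrecht. Killing a vortex. *J. ACM*, 2024; numbering as in arXiv:2207.04923.

## A Appendix

### A.1 Proof of Lemma 4

Call a set *well placed* if, minus the apices, it lies in a vortex bag or is a vertex, an edge or a facial triangle of the drawn part.

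Consider a torso, and delete its apices and the adhesion set to its parent. Call the result $X$, with drawn part $X_0$. It suffices to decompose $X$ into near-embedded parts so that the new adhesion sets are well placed and every clique of $X$ is well placed in some part. We then return the deleted vertices to all parts as apices, and attach each old child where its adhesion set is well placed.

A *short arc* is a path of $X_0$ with one or two edges, whose ends are society vertices and whose middle vertex, if any, is not. Write $B_a$ for the bag at a society vertex $a$.

**Simplifying the surface.** If a triangle bounds no disc, make its vertices apices, cut along it, and cap the new holes. If a short arc cuts off no disc, make its vertices and its two end bags apices, and cut along it. Only $O(1)$ such cuts are possible. The vortex on each new circle is a concatenation of intervals of the old ones.

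Each path decomposition starts at some point of its circle. In a component that is not a disc, a short arc may cut off a disc containing this point. If so, cut in the same way along an arc whose disc is maximal, and put the new starting points at the cut. This happens once per circle.

Now every triangle bounds a disc, and every short arc cuts off a disc that avoids the starting point. In a spherical component, puncture one face to make these discs unique.

**Triangles.** The discs of triangles are nested or have disjoint interiors. Recursively split off the inside of each maximal non-facial triangle as a child, in which the three vertices are apices. In any $K_4$, one triangle encloses the fourth vertex. So in each part, the cliques of $X_0$ minus the apices are now vertices, edges and facial triangles. Only the root part has vortices, and we continue with it.

**Short arcs.** Two short arcs can cross only at a common middle vertex $v$. All short arcs through $v$ lie in the disc of the outermost one. Hence the maximal discs have disjoint interiors.

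The *content* of the disc of an arc $avb$ consists of everything drawn in it and all bags from $a$ to $b$. Its *separator* is $B_a\cup B_b\cup\{v\}$, with $v$ omitted if the arc is a single edge. Split off the content of each maximal disc as a child. In the parent, remove the disc, make $v$ a society vertex, and replace the bags strictly between $a$ and $b$ by the separator.

In the child, make the separator apices and repeat with the short arcs that avoid it. Separators are always formed from the original bags, so their sizes stay bounded.

Every clique lies in some part. Let $K$ be what remains after that part's apices are deleted. If $K$ lies in the content of a child, it lies in that child's separator and is well placed. Suppose it does not. If $K$ lies in an original bag or is a clique of $X_0$, it is still well placed. Two cases remain, and we show that neither occurs.

Suppose $K$ has a vertex $v$ outside the vortices and an edge $xy\notin X_0$. Then $xvy$ is a short arc, so it lies in the disc of a child. Every other vertex $u\in K$ is a society neighbour of $v$, or gives a short arc $xuy$. So all of $K$ lies in that child.

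Suppose instead that $K$ lies in the vortices but in no bag. Then it lies in one vortex, since no short arc joins different circles. Choose $a\in K$ whose last bag is earliest and $b\in K$ whose first bag is latest. They share no bag, so $ab$ is a short arc. Every vertex of $K$ occurs in a bag between $B_a$ and $B_b$, so again $K$ lies in a child. ∎

### A.2 Proof of Lemma 6

View $\Sigma$ as a polygon with $O(1)$ glued sides. A simple curve with $O(n)$ crossings becomes a family of disjoint segments in the polygon. Its first and last segments each have one end on a glued side. Mark these two points. They divide the glued sides into $O(1)$ intervals.

If a segment has both ends in one interval, push an innermost such segment across the side. This reduces the number of crossings and does not change the tile in which the lifted curve ends. When no such segment remains, the family is determined by the order of the marks among the sides and the number of segments between each pair of intervals.

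So we can list $n^{O(1)}$ tiles that include the end tile of every such curve. This applies to every initial portion of a simple path or dual path. Take the listed tiles together with those connecting them to $x$. ∎

### A.3 Rerouting between Vortices

A *wiring of depth $d$* has horizontal *rows* at consecutive integer heights, each directed left or right, and a set of *links*. A link leads from the head of one row to the tail of another on the same side. We require that:

- each row end meets at most one link, and at most $d$ ends meet none;
- on each side, at most $d$ links pass over any half-integer height;
- rows and links form no cycle.

Rows and links therefore form paths that pair up the free ends. Add vertical *columns*, directed alternately up and down, that meet all rows in a grid. A *shortcut* is a family of disjoint paths in this digraph that has the same pairing and omits at least one link.

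**Lemma 15.** *For every $d$ there is an $N_0$ such that every wiring of depth $d$ with at least $N_0$ rows and $N_0$ columns has a shortcut.*

*Proof.* Suppose there are counterexamples with arbitrarily many rows and columns. On each side, assign the links to $d$ lanes so that overlapping links use different lanes. Encode each row by its direction and, for each end, the lane of its link and whether this is the link's upper or lower end.

The counterexamples contain arbitrarily long stretches without free ends. By compactness and Birkhoff's recurrence theorem, there is a bi-infinite word in which every finite factor recurs with bounded gaps and occurs in counterexamples with arbitrarily many columns. It describes an infinite wiring without free ends or cycles, whose links have bounded length. It suffices to find a finite rerouting of this wiring that preserves the connections to the outside and omits a link.

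**Moves.** Consider the links on one side. Give a link the letter $\mathsf U$ or $\mathsf D$ according as it leads up or down. For a set $X$ of links over a common half-integer, let $S(X)$ list their letters by increasing lower end. Let $E(X)$ list them by decreasing upper end.

A *move* replaces a prefix $S(X)$ of a word by $E(X)$. Let $X_h$ be the set of all links over $h$.

*Claim. For some $h$, moves turn $E(X_h)$ into $S(X_h)$.*

Write $\mathsf U_i$ for the $i$-th $\mathsf U$ of a word, and similarly $\mathsf D_j$. For $i,j\ge1$, put $(i,j)\in K_+$ if some $X$ with $i$ letters $\mathsf U$ and $j$ letters $\mathsf D$ has $S(X)$ ending in $\mathsf D$ and $E(X)$ ending in $\mathsf U$. Define $K_-$ with the two final letters exchanged. Both sets are closed downwards, since we may delete any links other than the two that supply the final letters.

If $\mathsf U_i$ precedes $\mathsf D_j$ in $S(X)$ but follows it in $E(X)$, then $(i,j)\in K_+$. Indeed, keep the first $i$ up-links in the order $S(X)$ and the first $j$ down-links in the order $E(X)$. Call this a *positive inversion* at $(i,j)$. Negative inversions are defined symmetrically and lie in $K_-$.

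If $(i,j)\in K_+\cap K_-$, moves connect any two words with $i$ letters $\mathsf U$ and $j$ letters $\mathsf D$. By induction we can rearrange everything before the last letter, and the two witnesses change the last letter in either direction. It follows that $h$ satisfies the claim if all inversions of $X_h$ lie in $K_+\cap K_-$: undo them one adjacent transposition at a time.

Suppose no height satisfies the claim. Then each $X_h$ has a positive inversion outside $K_-$ or a negative inversion outside $K_+$. We show that only one of these two kinds occurs.

Otherwise there are equal or adjacent heights, with link sets $X$ and $Y$, having a positive inversion $(i,j)\notin K_-$ and a negative inversion $(i',j')\notin K_+$ respectively. The sets $X,Y$ differ by at most one link. By downward closure, the two pairs are incomparable.

Suppose $i>i'$ and $j<j'$. Below some height, $X$ has at least $i$ lower ends of up-links and fewer than $j$ of down-links. Below some other height, $Y$ has at most $i-2$ lower ends of up-links and at least $j+1$ of down-links. Whichever height is larger, $X$ and $Y$ must differ by at least two links, a contradiction. If $i<i'$ and $j>j'$, use the upper ends in the same way.

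By symmetry, then, every $X_h$ has a positive inversion $(i,j)\notin K_-$. Choose $h$ and the inversion with $j$ minimal. Let $x$ be the lower end of the link $\mathsf U_i$ of $S(X_h)$. By minimality, at least $j$ down-links pass over $x+\frac12$. Take $j$ of them together with the first $i$ up-links of $S(X_h)$.

For this set, $S$ ends in $\mathsf U$. Since $(i,j)\notin K_-$, so does $E$. Thus all $j$ down-links end above one of the up-links, and so they pass over $h$. They also start below $x$. Hence $\mathsf D_j$ precedes $\mathsf U_i$ in $S(X_h)$, a contradiction. This proves the claim.

**Realising moves.** A *track* is a path running along a column. Reserve two adjacent columns for each position in the left-to-right order of the tracks, so that either direction is available there.

A move on the left is realised at any occurrence of $X$. Read from bottom to top, the track in position $a$ leaves along the row of the $a$-th lowest lower end. The link with the $a$-th highest upper end returns along its row to position $a$. These routes are disjoint and respect all directions. Moves on the right are symmetric.

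Let $\sigma$ be the permutation of tracks made by the move $X_h$. Let $\tau$ be the one made by the moves from the claim. Then $\tau\sigma$ preserves the word of directions and has some finite order $r$. So moves realise $\tau(\sigma\tau)^{r-1}=\sigma^{-1}$. By recurrence, they can all be carried out in any sufficiently long stretch of rows.

**Skipping.** Apply the claim on both sides, obtaining heights $h$ on the left and $h'\ge h$ on the right. The *cut* consists of the left links over $h$, the rows between $h$ and $h'$, and the right links over $h'$. A neighbourhood containing all of them recurs infinitely often.

The wiring between two occurrences pairs up the elements of the two cuts. By Ramsey's theorem there are four occurrences, as far apart as we wish, for which all six pairings agree. Deleting the wiring between the second and third occurrences, and identifying those two cuts, therefore preserves the pairing between the first and fourth.

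We realise this identification with tracks. At the second cut, start a track at the upper end of each cut link and at the right end of each cut row. At the third cut, finish it at the lower end of the corresponding link or the left end of the corresponding row.

The tracks of the cut rows stay in the middle, in increasing order of height. The tracks of the left links start in the order $E(X_h)$ and must finish in the order $S(X_h)$. The permutation $\sigma^{-1}$ achieves this. We then do the same on the right.

The number of links used does not depend on the distance between the cuts. So when that distance is large, some link is omitted. ∎

Now let $P$ be a solution of a framed instance with fewest chords. A *cap* of a chord is a disc bounded by the chord and an interval of the boundary.

Let $R$ be a rectangle bounded by two chords and two intervals of $\partial\Sigma$, its *sides*. The chords in $R$ that join the two sides are its *rows*. Let $Z_L$ be the left side together with the caps in $R$ of all chords with both ends on it. Define $Z_R$ similarly.

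**Lemma 16.** *There is a constant $N$ with the following property. If $R$ has at least $N$ rows and no terminal on its sides, then a walk of at most $N$ steps in $R$ joins a face touching $Z_L$ to a face touching $Z_R$.*

*Proof.* Take $N_0$ from Lemma 15 for depth $8d+1$, and let $N$ be large. Choose $|A|$ disjoint subrectangles, each bounded by two rows and containing $N_0$ inner rows. Suppose none contains the required walk. We reroute $P$ in each of them separately.

**Columns.** Start with the faces of the subrectangle that touch $Z_L$. Add all faces reachable in it by one-way walks in one sense, then all faces sharing a vertex with those obtained. Repeat with alternating senses. The first $N_0$ rounds reach no face touching $Z_R$.

After each one-way stage, the edges between reached and unreached faces are arcs, all with the reached face on the same hand. They are balanced at interior vertices. All faces on the left side are reached, and none on the right side. So these arcs contain a path from one bounding row to the other.

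We obtain $N_0$ disjoint paths, ordered from left to right and alternating in direction, that avoid $Z_L\cup Z_R$. These are the columns.

**Links.** Follow $P$ from an end of an inner row, away from that row. Unless it first uses an outer arc over a corner of the subrectangle, it reaches an end of an inner row on the same side. In that case call the subpath a link. At most $8d$ ends remain free. A link passing over a row end has an outer arc over that point. So the inner rows and links form a wiring of depth $8d+1$, and it has a shortcut in the abstract grid.

**Realisation.** Rows and columns may meet many times in $G$. Map each face to a cell of the abstract grid by counting the inner rows below it and the columns to its left. For each grid path $Q$ of the shortcut between two row ends, consider the faces whose cells lie to the left of $Q$.

The edges separating these faces from the others belong to rows or columns, and are directed with these faces on their left. This includes an arc shared by a row and a column: its left face is left of both, and that cell is left of any directed grid path through their crossing. So these arcs contain a path with the ends of $Q$. It avoids the bounding rows and all other chords that are not rows.

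A vertex of $G$ lies on at most one row and one column. Hence the cells of its faces surround a single vertex or edge of the grid, and disjoint grid paths give disjoint paths in $G$.

Each subrectangle thus has a rerouting that preserves the pairing of its free ends and uses fewer chords. The reroutings are independent, and their changes in weight add. Some nonempty set of them has total change zero. This gives a solution with fewer chords, a contradiction. ∎

### A.4 Proof of Lemma 10

We keep a solution $P$ with fewest chords, and now use stability.

The next lemma is also applied after cutting $\Sigma$ along dual paths. In that case the portions of a chord between crossings count as chords. Call a boundary point *exceptional* if it is a terminal, an end of a cutting path, or a point where $P$ crosses a cutting path.

**Lemma 17.** *Let $D$ be a cap whose boundary interval $J$ has $q$ exceptional points. After switches inside $D$, every face of the resulting cap that touches a chord is joined inside that cap to $J$ by $O(q+\log n)$ steps.*

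*Proof.* Each chord $c$ in $D$ has a cap $D_c\subseteq D$. Its *children* are the chords whose caps are maximal proper subcaps of $D_c$. Use switches in $D$ to minimise the total number of faces in these caps.

Let $f$ be a face of $D_c$ with an edge on $c$. We claim that a one-way walk in $D_c$ leads from $f$ to a face touching $J$ or a child. Say $D_c$ lies on the right of $c$. Let $Y$ consist of the faces reachable from $f$ in $D_c$ by crossing auxiliary edges, or crossing arcs from right to left.

If the claim fails, the edges bounding $D_c\setminus Y$ outside $J$ are arcs with that region on their right. They contain a path $c'\ne c$ that has the ends of $c$ and avoids the children. By the proof of Lemma 8, switches in $D_c$ turn $c$ into $c'$. This shrinks its cap, a contradiction.

Start at a face touching a chord $c_1$, and turn into its cap. Follow the one-way walk until it first touches $J$ or a child $c_2$. Turn into the cap of $c_2$, and repeat. Within $O(1)$ steps we either reach $J$ or cross the rectangle $R$ between $c_1$ and $c_N$, avoiding $Z_L$ and $Z_R$.

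If the sides of $R$ contain an exceptional point, continue from $c_N$. Its cap has fewer exceptional points.

Otherwise Lemma 16 gives a walk from $Z_L$ to $Z_R$. Extended through these two sets, it separates $c_1$ from $c_N$ in $R$, so it shares a face with our walk. Follow it towards the side of $R$ that has fewer chord ends. We reach $J$, or a chord whose cap has at most half as many chord ends as $D_{c_1}$. Continue from there.

The first case occurs at most $q$ times, and the second $O(\log n)$ times. ∎

**Choosing the zones.** Fix a base point on each boundary circle. Call a chord *small* if it has a cap containing no base point. Group the other chords into maximal classes in which consecutive chords bound a rectangle containing no base point. By Euler's formula there are $O(1)$ classes.

Call a class *large* if it has more than $(2k+1)N+2$ chords. Its *strip* is the rectangle between its first and last chords. The zones will be the strips, and the maximal caps of small chords outside the strips. Properties (1) and (2) follow.

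**Property (4).** Orient a zone. Give its faces integer heights that rise by one whenever an arc of $P$ is crossed from left to right.

In any boundary interval, the numbers of chords starting and ending there differ by at most $2d+2k$. Indeed, the difference is accounted for by terminals and by outer arcs over the two ends of the interval. Every region between chords meets a boundary interval of the zone, and in a strip some region meets both. So heights in a zone differ by $O(1)$. A one-way walk changes height monotonically, which proves (4).

**Property (3).** For a zone that is a cap, apply Lemma 17 with $q\le2k$.

For a strip, choose a rectangle with $N$ rows and no terminals, strictly between the first and last chords. Apply Lemma 17 to the maximal caps on its two sides, and then apply Lemma 16. We obtain a walk of $O(\log n)$ steps from one side of the strip to the other. Erasing loops gives a simple dual path $\gamma$ of $O(\log n)$ steps. By (4), and since a turn needs to cross at most two arcs of $P$, the solution crosses $\gamma$ only $O(\log n)$ times.

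Cutting along $\gamma$ divides the strip into two caps, each with $O(\log n)$ exceptional points. Apply Lemma 17 to both. The resulting strip still contains $\gamma$. Every face in it that touches a chord is within $O(\log n)$ steps of $\partial\Sigma$ or of $\gamma$, and hence of $\partial\Sigma$.

All changes were switches, so $P$ is still a solution. This proves Lemma 10. ∎
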